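\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Exponentially many metrics of constant scalar curvature]{Exponentially many metrics of constant scalar curvature conformal to a product with a round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C21, 35J61}
\keywords{scalar curvature, Yamabe equation, multipeak solutions}

\begin{abstract}
Let $g_0$ be the round metric on $S^m$, $m\geq 2$, and let $g$ be a metric of large constant scalar curvature ${\bf s}$ on a closed manifold. We prove that the conformal class of $g_0+g$ contains at least $\exp (c\,{\bf s}^{m/2}/(\log {\bf s})^m)$ non-isometric unit volume metrics of constant scalar curvature. The earlier lower bounds are linear in $\sqrt{\bf s}$. The metrics come from solutions of $\Delta u-\lambda u+\lambda u^q=0$ on $S^m$ with peaks along a hierarchy of geodesic arcs. For solutions of this equation which are a fixed distance apart, the exponent $m/2$ is optimal.
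\end{abstract}
\maketitle

\section{Introduction}

By the solution of the Yamabe problem, every conformal class on a closed manifold contains a unit volume metric of constant scalar curvature. This metric is unique when its scalar curvature is not positive. In the positive case there can be many, and Riemannian products are the basic examples in which to count them. For the product of a round sphere and a circle the count was carried out by Osamu Kobayashi \cite{Kobayashi} and Richard Schoen \cite{Schoen}: the number of metrics is asymptotically proportional to the length of the circle.

In this article the circle is replaced by a sphere $(S^m,g_0)$ of dimension $m\geq 2$, and the other factor is any closed connected manifold $(M^k,g)$ of constant scalar curvature ${\bf s}>0$. Put $N=m+k$, $p=\frac{2N}{N-2}$ and $a=\frac{4(N-1)}{N-2}$. If $u$ is a positive function on $S^m$, the metric $u^{p-2}(g_0+g)$ has the same scalar curvature as $g_0+g$ exactly when
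\begin{equation}\label{main}
\Delta u-\lambda u+\lambda u^q=0 \quad \text{on } S^m,
\end{equation}
where $q=p-1$ and $\lambda=({\bf s}+m(m-1))/a$. The exponent is subcritical on $S^m$, that is, $q>1$ and $(m-2)q<m+2$.

Jimmy Petean \cite{Petean} used radial solutions of (\ref{main}) to bound the number of constant scalar curvature metrics in $[g_0+g]$ from below by a multiple of $\sqrt{\bf s}$, both on $S^m\times M$ and on ${\bf P}^m\times M$, where ${\bf P}^m$ is real projective space. Qinian Jin, YanYan Li and Haoyuan Xu \cite{JLX} found radial solutions by global bifurcation. Guillermo Henry and Petean \cite{HP} extended this method to functions which are constant on isoparametric hypersurfaces; see also \cite{BJP}. Each isoparametric family contributes a number of solutions of order $\sqrt{\bf s}$, and we know of no published lower bound of higher order for these conformal classes. Other non-radial solutions were built by Catherine Bandle and Juncheng Wei \cite{BW}. Solutions with any fixed number of peaks on more general products appear in \cite{RR,RV}.

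Much is known about the same equation on a bounded domain of ${\bf R}^m$ with Neumann conditions. Fang-Hua Lin, Wei-Ming Ni and Wei \cite{LNW} obtained a solution with $n$ interior peaks for every $n\leq c\lambda^{m/2}/(\log\lambda)^m$. Weiwei Ao, Wei and Jing Zeng \cite{AWZ} reached $n\leq c\lambda^{m/2}$. These theorems give one solution for each number of peaks, hence polynomially many solutions. On the sphere we will find about $\lambda^{m/2}/(\log \lambda)^m$ groups of peaks, each of which can be kept or removed independently of the others. This leads to the following result.

\begin{thm}\label{metrics}
Given $m,k\geq 2$ there are constants $c,{\bf s}_0>0$, depending only on $m$ and $k$, with the following property. If $(M^k,g)$ is closed, connected and of constant scalar curvature ${\bf s}\geq {\bf s}_0$, then the conformal class $[g_0+g]$ on $S^m\times M$ contains at least
$$\exp\left( c\,\frac{{\bf s}^{m/2}}{(\log {\bf s})^m}\right)$$
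pairwise non-isometric unit volume metrics of constant scalar curvature. The same bound holds on ${\bf P}^m\times M$.
\end{thm}

We will deduce it from a statement about (\ref{main}) which also contains an upper bound. Let $\mathcal N_\varepsilon(\lambda)$ be the largest size of a set of positive solutions in which any two distinct members $u,v$ satisfy $\sup|u\circ O-v|\geq\varepsilon$ for every $O\in O(m+1)$.

\begin{thm}\label{solutions}
Let $m\geq 2$, let $q$ be any subcritical exponent and let $0<\varepsilon\leq 1/3$. For all $\lambda\geq\lambda_0(m,q)$,
$$c\,\frac{\lambda^{m/2}}{(\log\lambda)^m}\ \leq\ \log \mathcal N_\varepsilon(\lambda)\ \leq\ C\lambda^{m/2},$$
where $c=c(m,q)>0$ and $C=C(m,q,\varepsilon)$. The lower bound holds already for solutions invariant under the antipodal map.
\end{thm}

When $m=k=2$ and $g=\delta g_0$ we have ${\bf s}=2/\delta$. The bound of \cite{Petean} is then of order $\delta^{-1/2}$, while Theorem \ref{metrics} gives:

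\begin{cor}
There is $c>0$ such that, for all small $\delta>0$, the class $[g_0+\delta g_0]$ on $S^2\times S^2$ contains at least $\exp\big(c\,\delta^{-1}(\log\delta)^{-2}\big)$ non-isometric unit volume metrics of constant scalar curvature.
\end{cor}

A Lyapunov--Schmidt reduction turns (\ref{main}) into the problem of balancing exponentially decaying forces between peaks. The reduction is of a standard kind, and was done for many peaks at logarithmic distances in \cite{LNW}. We prove the version we need in Sections 3 and 4. Placing equally spaced peaks along the edges of a network is also a known idea; see Andrea Malchiodi \cite{Malchiodi} and especially Ao, Monica Musso, Frank Pacard and Wei \cite{AMPW}. In those constructions the edges meeting at a junction have to balance one another. Here we arrange the edges in $m+1$ levels, with the peaks slightly farther apart at each new level. An edge then rests on earlier ones without moving them appreciably, and the only junctions that need balancing are balanced by symmetry (Section 5). The edges of the last level can therefore be chosen freely (Section 6).

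\vspace{.2cm}

{\bf Remark}: By the results of Kobayashi and Schoen, Theorem \ref{metrics} is false for $m=1$. We do not compute ${\bf s}_0$, so the theorem does not replace the explicit counts of \cite{Petean,JLX,HP} for small ${\bf s}$.

{\bf Remark}: Theorem \ref{solutions} shows that $\log\log\mathcal N_\varepsilon(\lambda)/\log\lambda\to m/2$. We do not know whether the logarithm in the lower bound can be removed. The upper bound concerns only separated solutions on $S^m$; it is not a bound for the number of all constant scalar curvature metrics in $[g_0+g]$.

\section{The equation in ${\bf R}^m$}

From now on $m\geq 2$ and a subcritical $q$ are fixed. We will use two classical results. For the first see \cite{Kwong} and \cite[Lemma 4.2]{NT}.

\begin{thm}\label{ground}
The equation $\Delta U-U+U^q=0$ on ${\bf R}^m$ has a positive radial solution $U$ which decays exponentially, together with its first and second derivatives. Every bounded solution of $\Delta\phi-\phi+qU^{q-1}\phi=0$ has the form $\partial_vU$, $v\in{\bf R}^m$.
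\end{thm}

The last assertion is usually stated for decaying solutions, but a bounded solution equals $(1-\Delta)^{-1}(qU^{q-1}\phi)$ and so decays exponentially. Note also that $\max U>1$, since $\int U=\int U^q$. The maximum is attained at the origin.

The second result is due to Basilis Gidas and Joel Spruck \cite{GS}. For $m=2$ it holds because positive superharmonic functions on the plane are constant.

\begin{thm}\label{liouville}
The equation $\Delta v+v^q=0$ has no positive solution on ${\bf R}^m$.
\end{thm}

\section{Solutions with one peak; the force between two peaks}

Let $R=\sqrt\lambda$, and let $\Sigma\subset{\bf R}^{m+1}$ be the sphere of radius $R$, with geodesic distance $d$. After rescaling, (\ref{main}) becomes
\begin{equation}\label{scaled}
\Delta u-u+f(u)=0\quad\text{on }\Sigma,\qquad f(u)=\max(u,0)^q .
\end{equation}
By the maximum principle and elliptic regularity, a nonzero continuous weak solution is positive and smooth. We write $\|\cdot\|$ for the supremum norm. The operator $(1-\Delta)^{-1}$ is compact on $C^0(\Sigma)$ and has norm 1. Set
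$$\mu=\min(q,2),\qquad \gamma=\frac{\mu-1}{4}\leq\frac14,\qquad \theta=\frac{\gamma}{2m+3},\qquad L=A\log R,$$
where $A=A(m,q)$ is a large constant. We always assume that $R$ is large in terms of $m$, $q$ and $A$. Constants called $C$ or $c$, including those in exponents, depend only on $m$ and $q$, and not on $A$. The symbol $o(\cdot)$ refers to $R\to\infty$ and is uniform in all choices of points. We fix a smooth $\chi:[0,\infty)\to[0,1]$ which is 1 on $[0,1/2]$ and 0 on $[1,\infty)$.

Given a function $W$ with $0\leq W\leq C$, the function $W+\phi$ solves (\ref{scaled}) if and only if $\mathcal L\phi=E+Q(\phi)$, where
$$\mathcal L=1-\Delta-f'(W),\qquad E=\Delta W-W+f(W),$$
$$Q(\phi)=f(W+\phi)-f(W)-f'(W)\phi .$$
For $\|\phi\|,\|\psi\|\leq 1$ we have
\begin{equation}\label{Q}
\|Q(\phi)-Q(\psi)\|\leq C(\|\phi\|+\|\psi\|)^{\mu-1}\|\phi-\psi\| .
\end{equation}

\begin{lem}\label{one}
There is a positive function $U_R$ on $[0,\pi R]$ such that $U_\xi=U_R(d(\xi,\cdot))$ solves (\ref{scaled}) for every $\xi\in\Sigma$, and:

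(a) $\sup_{[0,\pi R]}|U_R-U|=o(1)$;

(b) $|\nabla^jU_\xi|\leq C_jU_\xi$ for every $j$;

(c) $U_R^{(j)}(r)/U_R(r)\to(-1)^j$ whenever $r\to\infty$ and $\pi R-r\to\infty$.
\end{lem}

\begin{proof}
Take $W=\chi(r/R)U(r)$, with $r=d(\xi,\cdot)$. Then $\|E\|=o(1)$. We claim that $\|\phi\|\leq C\|\mathcal L\phi\|$ for radial $\phi$. If not, there are radial functions with $\|\phi\|=1$ and $\|\mathcal L\phi\|\to0$ along a sequence $R\to\infty$. In normal coordinates at $\xi$, a subsequence converges locally uniformly to a bounded radial solution of the linear equation in Theorem \ref{ground}. The limit is therefore 0. Since $W$ is uniformly small far from $\xi$, we get $\|f'(W)\phi\|\to0$. Then $\|\phi\|\leq\|\mathcal L\phi\|+\|f'(W)\phi\|\to0$, a contradiction.

By the Fredholm alternative, $\mathcal L$ has a uniformly bounded inverse on radial functions. By (\ref{Q}) and the contraction principle there is a radial solution $W+\phi$ with $\|\phi\|\leq C\|E\|$. This defines $U_R$ and proves (a).

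By Harnack's inequality, $v=U_\xi/U_\xi(x)$ lies between two positive constants on the unit ball around $x$. It solves $\Delta v=v-U_\xi(x)^{q-1}v^q$, so (b) follows from interior estimates.

For (c), note that by (b) the functions $t\mapsto U_R(r+t)/U_R(r)$ subconverge smoothly on compact sets to a positive function $y$ on ${\bf R}$ with $y(0)=1$. The coefficient $\frac{m-1}{R}\cot\frac{r+t}{R}$ of the radial Laplacian tends to 0, and so does $U_R(r+t)$. Hence $y''=y$. On the cap $\{d(\xi,\cdot)\geq r+t\}$ we have $U_\xi<1$, so $\Delta U_\xi>0$. Integrating over the cap gives $U_R'(r+t)<0$. Thus $y$ is nonincreasing, and $y=e^{-t}$.
\end{proof}

Integrating $U_R'/U_R$ and using (b) and (c) we obtain, for every $\eta\in(0,1)$ and all $r,r'\in[0,\pi R]$,
\begin{equation}\label{decay}
U_R(r)\leq C_\eta e^{-(1-\eta)r},\qquad U_R(r')\leq C_\eta e^{(1+\eta)|r-r'|}\,U_R(r).
\end{equation}
In particular $U_R(r)=e^{-r+o(L)}$ for $r\in[L,2L]$.

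The integral $\int_\Sigma U_\xi^qU_\zeta$ depends only on $d(\xi,\zeta)$; call it $\Psi(d(\xi,\zeta))$. Let $\mathcal F(\xi,\zeta)\in T_\xi\Sigma$ be its gradient with respect to $\xi$, and let $F=-\Psi'$. If $0<d(\xi,\zeta)<\pi R$ then
$$\mathcal F(\xi,\zeta)=F(d(\xi,\zeta))\,\nu(\xi,\zeta),$$
where $\nu(\xi,\zeta)$ is the unit vector at $\xi$ pointing to $\zeta$.

\begin{lem}\label{force}
We have $|\mathcal F(\xi,\zeta)|\leq C_\eta e^{-(1-\eta)d(\xi,\zeta)}$. Moreover, uniformly for $r\in[L,2L]$,
$$F(r)=e^{-r+o(L)},\qquad F'(r)/F(r)\to-1,\qquad F''(r)/F(r)\to1 .$$
\end{lem}

\begin{proof}
Lemma \ref{one}(b) gives $|\mathcal F|\leq C\|U_\xi U_\zeta\|\int U_\xi^{q-1}$, so the first claim follows from (\ref{decay}).

Use normal coordinates $x$ at $\xi$, and let $\zeta(r)$ be the point at distance $r$ on the first axis. For $j=1,2,3$,
$$\frac{\Psi^{(j)}(r)}{U_R(r)}=\int_\Sigma U_\xi(x)^q\ \frac{\partial_r^j\,U_x(\zeta(r))}{U_R(r)}\ dvol(x).$$
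By Lemma \ref{one}(b) and (\ref{decay}), the integrand is at most $C_\eta e^{(1+\eta-q(1-\eta))|x|}$ in absolute value. This is integrable on ${\bf R}^m$ if $\eta$ is small. For fixed $x$ and $r\in[L,2L]$, the function $d(x,\zeta(r))-r$ tends to $-x_1$ and its first three $r$-derivatives tend to 0. By Lemma \ref{one}(c) and dominated convergence,
$$\frac{\Psi^{(j)}(r)}{U_R(r)}\to(-1)^j\int_{{\bf R}^m}U^qe^{x_1}dx .$$
The last integral is positive, and the lemma follows.
\end{proof}

\section{Solutions near a sum of peaks; the reduced equation}

A {\it configuration} is a family $\xi=(\xi_i)$ of at least two points of $\Sigma$ whose mutual distances are at least $L$. By comparing volumes, it has at most $R^m$ points. We write $U_i=U_{\xi_i}$ and take $W=\sum_iU_i$.

\begin{thm}\label{reduction}
If $A$ is large enough, one can assign to each configuration a function $u(\xi)$ and vectors $B_i(\xi)\in T_{\xi_i}\Sigma$, continuously in $\xi$ and equivariantly under isometries and relabelings, so that:

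(a) $\|u(\xi)-W\|=o(1)$;

(b) $\big|B_i(\xi)-\sum_{j\neq i}\mathcal F(\xi_i,\xi_j)\big|\leq e^{-(1+\gamma)L}$;

(c) if $B_i(\xi)=0$ for all $i$, then $u(\xi)$ is a positive solution of (\ref{scaled}).
\end{thm}

\begin{proof}
{\it Step 1: pointwise estimates.} At a given point let $\alpha\geq\beta$ be the two largest of the numbers $U_j$. By (\ref{decay}), $\alpha\leq C$ and $\beta^2\leq\alpha\beta\leq e^{-L+o(L)}$. So for $A>2m$,
\begin{equation}\label{W}
0\leq W-\max_jU_j\leq R^m\beta=o(1).
\end{equation}
In particular $W\leq C$. The error of $W$ is
$$E=W^q-\sum_jU_j^q=\sum_jU_j(W^{q-1}-U_j^{q-1}),$$
a sum of nonnegative terms. As $E\leq W^q-\alpha^q$ and $W\leq R^m\alpha$,
\begin{equation}\label{E1}
E\leq R^C\alpha^{\mu-1}\beta\leq R^C(\alpha\beta)^{\mu/2}.
\end{equation}
We also have, for every $i$,
\begin{equation}\label{E2}
U_i\,\big|E-qU_i^{q-1}(W-U_i)\big|\leq R^C(\alpha^{\mu-1}\beta^2+\alpha\beta^\mu)\leq 2R^C(\alpha\beta)^{1+2\gamma}.
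\end{equation}
If $U_i\leq\beta$, the first inequality follows by estimating the two terms separately, using (\ref{E1}). If $U_i=\alpha$, it follows from $\sum_{j\neq i}U_j^q\leq R^m\beta^q$ and the Taylor estimate
$$|W^q-\alpha^q-q\alpha^{q-1}(W-\alpha)|\leq R^C\alpha^{q-2}\beta^2 .$$
The second inequality holds because $\beta\leq\alpha$ and $1+2\gamma=(\mu+1)/2$.

{\it Step 2: the linear problem.} For $v\in T_{\xi_i}\Sigma$ let $Z_i[v]$ be the derivative of $U_{\xi_i}$ with respect to $\xi_i$ in the direction $v$. Then $|Z_i[v]|\leq C|v|U_i$ and $(1-\Delta)Z_i[v]=qU_i^{q-1}Z_i[v]$. Put $Y_i[v]=\chi(d(\xi_i,\cdot))Z_i[v]$; for different $i$ these functions have disjoint supports. We claim that for each $\psi\in C^0(\Sigma)$ the problem
\begin{equation}\label{linear}
\mathcal L\phi=\psi+\sum_iY_i[c_i],\qquad \int\phi\,Y_i[v]=0\ \text{ for all } i,v,
\end{equation}
has a unique solution $(\phi,(c_i))$, and that $\|\phi\|+\max|c_i|\leq C\|\psi\|$.

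After applying $(1-\Delta)^{-1}$ to the first equation, the system is a compact perturbation of the identity of $C^0(\Sigma)\times\prod T_{\xi_i}\Sigma$. So it is enough to prove the estimate. Suppose that $\|\phi\|+\max|c_i|=1$ and $\|\psi\|\to0$ along a sequence of configurations with $R\to\infty$. Choose any index $i$ in each configuration, and use normal coordinates at $\xi_i$. By (\ref{W}), a subsequence of $(\phi,c_i)$ converges locally to a pair $(\phi_\infty,w)$, with $\phi_\infty$ bounded and
$$(1-\Delta-qU^{q-1})\phi_\infty=-\chi(|x|)\,\partial_wU,\qquad \int\chi(|x|)\,\phi_\infty\nabla U=0 .$$
Multiplying the first equation by $\partial_wU$ and integrating gives $w=0$. Theorem \ref{ground} and the second equation then give $\phi_\infty=0$. The indices were arbitrary, so $\max|c_i|\to0$, and $\phi\to0$ uniformly on the union of the balls of any fixed radius around the $\xi_i$. By (\ref{decay}) and (\ref{W}) it follows that $\|f'(W)\phi\|\to0$. Hence $\|\phi\|\leq\|(1-\Delta)\phi\|\to0$, a contradiction.

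{\it Step 3: the nonlinear problem.} For large $A$, (\ref{E1}) gives $\|E\|=o(1)$. By Step 2, (\ref{Q}) and the contraction principle, problem (\ref{linear}) with $\psi=E+Q(\phi)$ has a unique solution in a small fixed ball, and $\|\phi\|\leq C\|E\|$. Define $u=u(\xi)=W+\phi$, and define $B_i$ by
$$\langle B_i,v\rangle=\int(\Delta u-u+f(u))\,Z_i[v]=\int(E+Q(\phi)-\mathcal L\phi)\,Z_i[v].$$
The contraction depends continuously on $\xi$, and so does its fixed point. Equivariance follows from uniqueness, and (a) is clear.

To prove (b) let $|v|=1$. By the definition of $\mathcal F$,
$$\int qU_i^{q-1}(W-U_i)\,Z_i[v]=\sum_{j\neq i}\langle\mathcal F(\xi_i,\xi_j),v\rangle ,$$
and (\ref{E2}) controls the difference between this integral and $\int EZ_i[v]$. Next, $|Q(\phi)|\leq CW^{\mu-2}\phi^2$. This is Taylor's formula where $|\phi|\leq W/2$, and it follows from $|Q(\phi)|\leq C|\phi|^\mu$ elsewhere. Since $|Z_i[v]|\leq CW$, we get $|Q(\phi)Z_i[v]|\leq C\|E\|^2$. Finally $\int Z_i[v]\mathcal L\phi=\int\phi\,\mathcal LZ_i[v]$, and
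$$|\phi\,\mathcal LZ_i[v]|\leq C|\phi|\,U_i(W^{q-1}-U_i^{q-1})\leq C\|E\|^2 .$$
The volume of $\Sigma$ is $CR^m$ and $\mu\geq1+2\gamma$. So by (\ref{E1}) and (\ref{E2}) the total error is at most $R^Ce^{-(1+2\gamma)L+o(L)}$. This gives (b) once $A\gamma>C$.

For (c), note that $\Delta u-u+f(u)=-\sum_jY_j[c_j]$. Take $i$ with $|c_i|$ maximal. By (\ref{decay}),
$$-\langle B_i,c_i\rangle=\sum_j\int Y_j[c_j]Z_i[c_i]\geq\big(c-R^me^{-L+o(L)}\big)|c_i|^2 .$$
So $B_i=0$ forces all the $c_j$ to vanish. Then $u$ solves (\ref{scaled}), and it is nonzero by (a).
\end{proof}

\section{Scaffolds and the existence of balanced configurations}

Let $\Gamma\subset O(m+1)$ be the group generated by the sign changes and the cyclic permutations of the coordinates $y_0,\dots,y_m$. It contains the antipodal map. We call the points $R(\pm1,\dots,\pm1)/\sqrt{m+1}$ {\it vertices}. They form one orbit of $\Gamma$. The stabilizer of a vertex fixes no nonzero tangent vector, because only the multiples of $(1,\dots,1)$ are fixed by the cyclic permutations.

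For $1\leq j\leq m+1$ put $L_j=(1+(2j-1)\theta)L$. A {\it chain of level $j$} is a set of points $x_0,\dots,x_n$, $n\geq2$, which divide a geodesic arc of length at most $\pi R/2$ into equal steps of length
$$h\in[L_j,L_j+\theta L].$$
Its {\it ends} are $x_0$ and $x_n$, and its other points are {\it interior}. A {\it scaffold} is a finite $\Gamma$-invariant family of chains such that the set $P$, consisting of their points and the vertices, has the following properties.

\vspace{.1cm}

(S1) No vertex is an interior point of a chain, and every other point of $P$ is an interior point of exactly one chain. Each end of a chain is a vertex or an interior point of a chain of lower level.

(S2) Two distinct points of $P$ which are not consecutive in some chain are at distance at least $1.3\,L$.

\begin{thm}\label{balance}
If $A$ is large enough, then for every scaffold there is a positive $\Gamma$-invariant solution $u$ of (\ref{scaled}) with $\|u-\sum_{x\in P}U_x\|=o(1)$. The lower bound required on $R$ and the term $o(1)$ do not depend on the scaffold.
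\end{thm}

\begin{proof}
Let $\mathcal V$ be the space of families $v=(v_x)_{x\in P}$, with $v_x\in T_x\Sigma$ and $v_x=0$ at the vertices. Give it the norm $\|v\|=\max|v_x|$. Distinct points of $P$ are at least $(1+\theta)L$ apart. So for $\|v\|\leq1$ the points $\xi_x=\exp_xv_x$ form a configuration $\xi$. Let $\Pi_x$ be parallel transport from $\xi_x$ to $x$. Suppose that $x$ is interior to a chain of step $h$, with neighbors $x^-$ and $x^+$ in that chain. We set
$$H(v)_x=\frac{\Pi_xB_x(\xi)}{F(h)},\qquad T(v)_x=\frac{\Pi_x\big(\mathcal F(\xi_x,\xi_{x^-})+\mathcal F(\xi_x,\xi_{x^+})\big)}{F(h)} .$$
With value 0 at the vertices, $H$ and $T$ are continuous $\Gamma$-equivariant maps from the unit ball of $\mathcal V$ to $\mathcal V$.

We first compare $H$ with $T$. Let $y\in P$ be different from $x$ and $x^\pm$. If $x$ and $y$ are consecutive in some chain, then by (S1) $x$ is an end of that chain and the chain has higher level. Hence $d(x,y)\geq h+\theta L$. Otherwise the same inequality follows from (S2), since
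$$h+\theta L\leq(1+(2m+3)\theta)L=(1+\gamma)L\leq1.25\,L.$$
Put $\kappa=3m+4$ and require $A\theta>m+2\kappa+2$. Theorem \ref{reduction}(b) and Lemma \ref{force} give
\begin{equation}\label{HT}
\|H(v)-T(v)\|\leq R^me^{-\theta L+o(L)}\leq R^{-2\kappa-2}.
\end{equation}

Since chains are equally spaced on geodesics, $T(0)=0$. Each component of $T$ depends on three of the $v_x$, and its first and second derivatives are bounded by Lemma \ref{force}. So the derivative $D$ of $T$ at 0 satisfies
\begin{equation}\label{TD}
\|D\|\leq C,\qquad \|T(v)-Dv\|\leq C\|v\|^2 .
\end{equation}

We claim that $D$ is invertible and $\|D^{-1}\|\leq R^\kappa$. Along a chain $x_0,\dots,x_n$ identify the tangent spaces by parallel transport. Write $v_{x_i}=t_ie+w_i$, where $e$ is the unit tangent and $w_i\perp e$. The variation of $d(x_i,x_{i+1})$ is $t_{i+1}-t_i$. By the formula for Jacobi fields on $\Sigma$, the variation of $\nu(x_i,x_{i\pm1})$ is $(w_{i\pm1}-\cos(h/R)w_i)/(R\sin(h/R))$. So for $0<i<n$,
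$$(Dv)_{x_i}=\frac{F'(h)}{F(h)}\,(t_{i+1}-2t_i+t_{i-1})\,e+\frac{w_{i+1}-2\cos(h/R)\,w_i+w_{i-1}}{R\sin(h/R)} .$$
With zero values at the ends, the two difference operators appearing here are symmetric. Their eigenvalues are $2\cos(l\pi/n)-2\cos\tau$, $1\leq l<n$, with $\tau=0$ and $\tau=h/R$ respectively. Since $nh\leq\pi R/2$ we have $\tau\leq\pi/(2n)$, so all the eigenvalues have absolute value at least
$$2\cos\frac{\pi}{2n}-2\cos\frac{\pi}{n}=4\sin\frac{3\pi}{4n}\,\sin\frac{\pi}{4n}\geq\frac{3}{n^2}.$$
Passing from the Euclidean norm to the maximum norm costs a factor $\sqrt n$. Therefore the block of $D$ belonging to the interior points of the chain has an inverse of norm at most $Chn^{5/2}\leq CR^3$. It follows that
$$\max_{0<i<n}|v_{x_i}|\leq CR^3\big(\|Dv\|+|v_{x_0}|+|v_{x_n}|\big).$$
By (S1) and induction over the $m+1$ levels, $\|v\|\leq CR^{3m+3}\|Dv\|$. This proves the claim.

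If $\|v\|\leq R^{-\kappa-1}$, then (\ref{HT}) and (\ref{TD}) give
$$\|v-D^{-1}H(v)\|\leq R^\kappa\|Dv-H(v)\|\leq CR^{-\kappa-2}\leq R^{-\kappa-1}.$$
Apply Brouwer's fixed point theorem to $v\mapsto v-D^{-1}H(v)$ on the $\Gamma$-invariant part of this ball. We obtain an invariant $v$ with $H(v)=0$. Then $B_x(\xi)=0$ whenever $x$ is not a vertex. At a vertex, $B_x(\xi)$ is fixed by the stabilizer, so it vanishes too. By Theorem \ref{reduction}, $u(\xi)$ is a positive $\Gamma$-invariant solution. Finally $\sum_x\|U_{\xi_x}-U_x\|\leq CR^{m-\kappa-1}=o(1)$.
\end{proof}

The constant $A$ is now fixed.

\section{A large family of scaffolds}

We identify the boundary of the cube $[-1,1]^{m+1}$ with $\Sigma$ by $y\mapsto Ry/|y|$. Segments in the boundary become geodesic arcs, and the vertices of the cube become the vertices of Section 5. There is $C_0=C_0(m)$ such that
\begin{equation}\label{lip}
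d(y,y')\geq C_0^{-1}R\,|y-y'|_\infty .
\end{equation}
Let $K=K(m,q)$ be a large constant, and put
$$J=\left\lfloor\frac{R}{20KL}\right\rfloor,\qquad \rho=\frac1{20J}\geq\frac{KL}{R}.$$
The indices $i_1,i_2,\dots$ below range over $\{1,\dots,2J\}$, so that $0<i_l\rho\leq1/10$.

We begin with a model. For $1\leq j\leq m$ the {\it basic segments} of level $j$ are
$$\hat\sigma_{i_1\dots i_{j-1}}=\{(1,i_1\rho,\dots,i_{j-1}\rho,t,1,\dots,1):|t|\leq1\},$$
where $t$ is the coordinate $y_j$. The basic segments of level $m+1$, called {\it rungs}, join a point $(1,i_1\rho,\dots,i_m\rho)$ with $i_{m-1}$ odd to the point obtained by increasing $i_{m-1}$ by one. There are $(2J)^m/2$ rungs. The {\it model segments} are the images of the basic segments under $\Gamma$. Those of level 1 are the edges of the cube. When $m=2$, those of level 2 are parallel lines running across each face, and the rungs connect these lines in pairs, forming ladders.

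\begin{lem}\label{model}
If two distinct model segments meet, then either they are edges of the cube with a common vertex, or they have levels $j$ and $j+1$ and an end of the second is interior to the first. If they do not meet, their distance in the norm $|\cdot|_\infty$ is at least $\rho$.
\end{lem}

\begin{proof}
The interior of a model segment of level $j\leq m$ lies in an open $j$-dimensional face of the cube. The free coordinates of this face form an interval of length $j$ in ${\bf Z}/(m+1)$, and the segment crosses the face in the direction of the last of them. Its ends lie in open faces whose free coordinates are the first $j-1$ of them.

A nonempty proper interval of ${\bf Z}/(m+1)$ determines its last element and the following one. So a point of an open $j$-face, $1\leq j\leq m$, lies on at most one segment of level $j$, and is interior to it. If $j<m$, the only other model segment that can contain the point is a single one of level $j+1$ which ends there. The segments of level $m+1$ lie in open $m$-faces, are pairwise disjoint, and meet those of level $m$ only at their own ends. Only edges of the cube contain a vertex. This proves the first statement. The second holds because every model segment is a union of edges of the lattice $\rho{\bf Z}^{m+1}$.
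\end{proof}

We now move the segments slightly, so that each one ends at points of earlier chains. An arc of level $j$ and length $\ell$ will always be divided into $n=\lfloor\ell/L_j\rfloor$ equal steps. The ends of each of our segments will be at least $\rho/2$ apart in $|\cdot|_\infty$, and will have nonnegative inner product. Hence $KL/(2C_0)\leq\ell\leq\pi R/2$. For large $K$ this gives $n\geq2/\theta$, so $L_j\leq\ell/n\leq L_j+\theta L$, and the division points form a chain of level $j$. By (\ref{lip}), the coordinates of consecutive division points differ by at most $2C_0L/R$. We take $K$ so large that this is at most $\rho/100$.

Keep the basic segment of level 1 as it is. Suppose that, for some $j\leq m$, we have defined
$$\sigma_{i_1\dots i_{j-1}}=\{(1,b_1,\dots,b_{j-1},t,1,\dots,1):|t|\leq1\},$$
where $b_l$ depends only on $i_1,\dots,i_l$ and $|b_l-i_l\rho|\leq\rho/100$. For each $i_j$ choose a division point $z_{i_1\dots i_j}$ of this segment whose coordinate $t=b_j$ satisfies $|b_j-i_j\rho|\leq\rho/100$. If $j<m$, let $\sigma_{i_1\dots i_j}$ join $z_{i_1\dots i_j}$ to its image under the sign change of $y_{j+1}$. When $j=m$, replace each rung by the segment joining the two corresponding points $z_{i_1\dots i_m}$.

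Thus each basic segment $\hat\sigma$ has been replaced by a segment $\sigma$. For $O\in\Gamma$ we replace $O\hat\sigma$ by $O\sigma$. This is well defined. Indeed, an element of $\Gamma$ taking a basic segment to a basic segment preserves the set of free coordinates of its face, so it only changes signs. The constant coordinates of a basic segment are positive, as are all coordinates on a rung. So the element is the identity or, for level $j\leq m$, the sign change of $y_j$. In both cases it preserves $\hat\sigma$ and $\sigma$.

Every new segment lies within $\rho/100$ of its model in $|\cdot|_\infty$. By Lemma \ref{model} and the construction, if two model segments meet then the new segments meet at a single point. This point is a vertex, or it is an end of one segment and an interior division point of the other. If the model segments do not meet, then by (\ref{lip}) the new arcs are at distance at least $KL/(2C_0)\geq2L$.

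\begin{lem}\label{family}
Let $S$ be any set of rungs. The chains of levels $1,\dots,m$, together with the $\Gamma$-images of the chains corresponding to $S$, form a scaffold.
\end{lem}

\begin{proof}
Invariance and (S1) follow from the preceding discussion. Property (S2) is clear for two points of the same chain, and for points on disjoint arcs. It remains to consider points $x,x'$ on two arcs which meet at a point $z\neq x,x'$.

Let $v,w$ be the Euclidean unit vectors along the two segments, pointing from $z$ to $x$ and to $x'$, and let $e=z/|z|$. The angle $\omega$ between the arcs on $\Sigma$ satisfies
$$\cos\omega=\frac{v\cdot w-(v\cdot e)(w\cdot e)}{\sqrt{1-(v\cdot e)^2}\,\sqrt{1-(w\cdot e)^2}} .$$
At a vertex this equals $-1/m$. Otherwise we may assume by symmetry that $z=z_{i_1\dots i_j}$ and that $v$ is parallel to the $y_j$-axis. Recall that $0<b_l\leq0.101$. If $j<m$, then $w$ is parallel to the $y_{j+1}$-axis and $|z|^2\geq2$. Hence $v\cdot w=0$, $|v\cdot e|\leq0.08$ and $|w\cdot e|\leq1/\sqrt2$. If $j=m$, then $w$ lies in the $(y_{m-1},y_m)$-plane, $|v\cdot w|\leq 2/98$, and $|v\cdot e|,|w\cdot e|\leq0.15$. In all cases $\cos\omega\leq1/10$.

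Now regard the points as lying on $\Sigma$. The distances from $z$ to $x$ and $x'$ belong to $[L,\pi R/2]$. So the orthogonal projections of $x$ and $x'$ to $T_z\Sigma$ have lengths $r,r'\geq R\sin(L/R)\geq0.99L$, and they make the angle $\omega$. Projection does not increase distances, and therefore
$$d(x,x')^2\geq r^2+r'^2-rr'/5\geq1.8\,rr'\geq(1.3L)^2 .$$
\end{proof}

\section{Counting the metrics: proofs of Theorems \ref{solutions} and \ref{metrics}}

\begin{proof} {\bf (Theorem \ref{solutions})}
For each set $S$ of rungs, let $P_S$ be the set of points of the scaffold in Lemma \ref{family}, and let $u_S$ be the solution given by Theorem \ref{balance}. It is invariant under the antipodal map. Suppose that a rung belongs to $S$ but not to $S'$, and let $x$ be an interior point of its chain. Applying Lemma \ref{family} to the set of all rungs, we see that $d(x,P_{S'})\geq L$. By (\ref{decay}) and (\ref{W}), $u_S(x)=U(0)+o(1)$ and $u_{S'}(x)=o(1)$. Since $U(0)>1$,
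\begin{equation}\label{apart}
\|u_S-u_{S'}\|\geq1\quad\text{whenever } S\neq S' .
\end{equation}

The $u_S$ are uniformly bounded, so $|\nabla u_S|\leq C$ on $\Sigma$. We can therefore partition $O(m+1)$ into at most $R^C$ pieces so that $\|u_S\circ O-u_S\circ O'\|\leq1/3$ for all $S$ and all $O,O'$ in the same piece. Call $S'$ {\it close} to $S$ if $\|u_S\circ O-u_{S'}\|<1/3$ for some $O\in O(m+1)$. This relation is symmetric. For given $S$, each piece accounts for at most one such $S'$, by (\ref{apart}). Choose sets one at a time, each time discarding those close to the chosen one. This gives
$$\mathcal N_\varepsilon(\lambda)\geq\mathcal N_{1/3}(\lambda)\geq R^{-C}\,2^{(2J)^m/2}.$$
Since $J\geq cR/\log R$ and $R=\sqrt\lambda$, the lower bound follows.

For the upper bound, note that all positive solutions of (\ref{scaled}) with $R\geq1$ are bounded by one constant. Otherwise there are solutions with maxima $\Lambda\to\infty$. In normal coordinates at a maximum point, the functions $\Lambda^{-1}u(\Lambda^{(1-q)/2}x)$ subconverge to a positive solution of $\Delta v+v^q=0$ on ${\bf R}^m$, against Theorem \ref{liouville}. Hence there is $C_1$ such that every positive solution satisfies $u\leq C_1$ and $|\nabla u|\leq C_1$.

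Take an $\varepsilon/(4C_1)$-dense subset of $\Sigma$ with at most $C(R/\varepsilon)^m$ points, and record the integer part of $4u/\varepsilon$ at each of them. Two solutions with the same record differ everywhere by at most $3\varepsilon/4$. There are at most $(1+4C_1/\varepsilon)^{C(R/\varepsilon)^m}$ records, which proves the upper bound.
\end{proof}

To pass from solutions to metrics we must allow for isometries which are not known in advance to respect the product.

\begin{lem}\label{isometry}
Let $X$ be $S^m$ or ${\bf P}^m$, and let $G=g_0+g$ on $X\times M$. Let $u,v$ be smooth, positive, nonconstant functions on $X$. If $u^{p-2}G$ and $v^{p-2}G$ are isometric, then $u=v\circ O$ for some $O\in O(m+1)$.
\end{lem}

\begin{proof}
We first recall the classical fact that conformal vector fields on a closed product are Killing. Suppose that the Lie derivative of $G$ along $V$ is $2\tau G$. Use orthonormal frames, with indices $i$ tangent to $X$ and $\alpha$ tangent to $M$. Then $\sum\nabla_iV_i=m\tau$, $\sum\nabla_\alpha V_\alpha=k\tau$ and $\nabla_iV_\alpha=-\nabla_\alpha V_i$. Covariant derivatives along different factors commute, so two integrations by parts give
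$$mk\int\tau^2=\sum_{i,\alpha}\int\nabla_iV_i\,\nabla_\alpha V_\alpha=\sum_{i,\alpha}\int\nabla_\alpha V_i\,\nabla_iV_\alpha\leq0 .$$
Thus $\tau=0$.

Let $\Phi$ be a diffeomorphism with $\Phi^*(v^{p-2}G)=u^{p-2}G$. Then $\Phi^*G=\psi^{p-2}G$, where $u=\psi\cdot(v\circ\Phi)$. If $V$ is a Killing field of $G$, then $\Phi_*V$ is conformal, hence Killing. The same holds for $\Phi^{-1}$. So $\Phi$ normalizes the identity component of the isometry group of $G$, and maps each of its orbits onto an orbit. Moreover $V$ is Killing for both $G$ and $\Phi^*G$. So $V\psi=0$, and $\psi$ is constant on each orbit. Every orbit contains a slice $X\times\{y\}$. Taking the supremum of $u=\psi\cdot(v\circ\Phi)$ over an orbit, we find that $\psi=\max u/\max v$ there. Hence $\psi$ is constant, and comparing volumes gives $\psi=1$.

So $\Phi$ is an isometry of $G$ which takes $\nabla u$ to $\nabla v$. The holonomy group of $X$ contains $SO(m)$, which acts irreducibly on ${\bf R}^m$. Therefore $TX$ is the smallest parallel distribution containing $\nabla u$, and also the smallest containing $\nabla v$. It follows that $\Phi$ preserves $TX$ and maps a slice isometrically onto a slice. The resulting isometry of $X$ is induced by some $O\in O(m+1)$, and $u=v\circ O$.
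\end{proof}

\begin{proof} {\bf (Theorem \ref{metrics})}
Apply Theorem \ref{solutions} with $q=p-1$, $\varepsilon=1/3$ and $\lambda=({\bf s}+m(m-1))/a$. For large ${\bf s}$ we obtain at least $\exp(c\,{\bf s}^{m/2}/(\log{\bf s})^m)$ nonconstant positive solutions of (\ref{main}), no two of which are related by an element of $O(m+1)$. All of them descend to ${\bf P}^m$. By Lemma \ref{isometry} the metrics $u^{p-2}(g_0+g)$ are pairwise non-isometric, both on $S^m\times M$ and on ${\bf P}^m\times M$. They all have scalar curvature ${\bf s}+m(m-1)>0$.

Rescale each of them to unit volume. If two of the rescaled metrics were isometric, they would have the same scalar curvature. The two scaling factors would then be equal, and the original metrics would be isometric. So the rescaled metrics are pairwise non-isometric.
\end{proof}

\end{document}
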